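\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{mthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cb}{\mathcal{C}^\infty_b}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\f}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{Vol}}

\begin{document}

\title[The Calabi problem in finite volume]{The Calabi problem on complete K\"ahler manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Calabi problem on an arbitrary complete K\"ahler manifold of finite volume and bounded curvature. Every volume form which has the right total mass, and whose Ricci form is bounded above, is the volume form of a canonical (possibly incomplete) K\"ahler metric in the given class. No compactification, Sobolev inequality or decay of the density is assumed. We also treat manifolds of infinite volume, and prove the smoothness of solutions whose singularities are prescribed by a convex body.
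\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a connected complete K\"ahler manifold of dimension $n\geq 2$, and let $\mu=e^f\omega^n$ be a smooth volume form with the same total mass as $\omega^n$. The Calabi problem asks for a K\"ahler form $T$ in the class of $\omega$ such that
\begin{equation}\label{eq:MA}
T^n=\mu .
\end{equation}
The Ricci form of $T$ is then $\Ric(\mu)=\Ric(\omega)-dd^cf$. Throughout, $dd^c=\frac{i}{\pi}\partial\bar\partial$.

For compact $X$ the problem was solved by Yau \cite{Y78}. On open manifolds of bounded curvature, Cheng and Yau \cite{CY80} solved the perturbed equation $(\omega+dd^cu)^n=e^{\vep u}\mu$, $\vep>0$, with no global hypothesis on $X$. The general theorems for $\vep=0$ are much more restrictive. Tian and Yau \cite{TY90} need polynomial bounds on the volumes of balls, Hein \cite{H10} and Chau--Tam \cite{CT10} rely on global Sobolev inequalities, and all of them ask $f$ to decay at a definite rate. These conditions already exclude a hyperbolic cusp.

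Manifolds with cusps have been studied through a compactification $X=\overline X\setminus D$. Auvray \cite{Auv17} solved \eqref{eq:MA} for metrics of Poincar\'e type and decaying $f$. Di Nezza and Lu \cite{DL17} proved, for a large class of integrable densities, that the weak solution in a K\"ahler class of $\overline X$ is smooth on $X$, and they also treated semipositive big classes. However, compactification theorems such as \cite{MZ89} require a sign on the curvature. Moreover, even when $X$ is quasi-projective, the singularities of $\omega$ at infinity need not be of analytic type (see Section \ref{sec:convex}). To our knowledge the problem has remained open for general manifolds of finite volume and bounded curvature, even for $f$ bounded with all its derivatives. The purpose of this paper is to solve it.

We say that $\mu$ satisfies Condition $\Rc$ if there are smooth functions $\psi^\pm$ and a constant $C$ with
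$$
f=\psi^+-\psi^-,\qquad \psi^\pm\leq C,\qquad dd^c\psi^\pm\geq -C\omega .
$$
This is an intrinsic version of the hypothesis of \cite{DL17}. In the two theorems below it holds as soon as $\Ric(\mu)\leq C\omega$. The function $f$ may be unbounded in both directions.

\begin{mthm}\label{thm:finite}
Assume that $(X,\omega)$ has finite volume and bounded sectional curvature. Let $\mu$ be a smooth volume form with $\int_X\mu=\int_X\omega^n$, such that $\Ric(\mu)\leq C\omega$ or, more generally, satisfying Condition $\Rc$. Then there is a unique K\"ahler form $T$ on $X$ such that
$$
T^n=\mu\qquad\text{and}\qquad \int_X T\wedge\omega^{n-1}=\int_X\omega^n .
$$
Moreover $T=\omega+dd^c\f$ for some $\f\in\mathcal C^\infty(X)$.
\end{mthm}

In particular, every form $\Ric(\omega)-dd^cf$ which is bounded above, with $e^f$ integrable, is the Ricci form of a K\"ahler metric $\omega+dd^c\f$. Uniqueness holds among all K\"ahler forms, so a single numerical condition replaces both the cohomology class and the boundary condition.

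\medskip
\noindent{\bf Remark.} {\it In this generality $T$ need not be complete. If $\omega$ is of Poincar\'e type in the class of a K\"ahler form $\overline\omega$ of $\overline X$, and $\mu=\overline\omega^n$, then $T=\overline\omega$. We prove completeness for compactly supported $f$ in Proposition \ref{prop:complete}. We do not know whether it holds for all bounded $f$.}
\medskip

The proof works in infinite volume as well, provided the integrability of $e^f$ is replaced by a square integrability condition.

\begin{mthm}\label{thm:general}
Assume that the curvature of $\omega$ and each of its covariant derivatives are bounded. Let $\mu=e^f\omega^n$ be a smooth volume form with $e^{f/2}-1\in L^2(\omega^n)$, such that $\Ric(\mu)\leq C\omega$ or, more generally, satisfying Condition $\Rc$. If $X$ has finite volume, assume that $\int_X\mu=\int_X\omega^n$. Then there is a unique K\"ahler form $T$ with $T^n=\mu$ for which
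$$
I(T):=\int_X\Big(T\wedge\omega^{n-1}-\frac1n\,T^n-\frac{n-1}{n}\,\omega^n\Big)
$$
vanishes. It is cohomologous to $\omega$, and $I(T')\in(0,+\infty]$ for every other K\"ahler form $T'$ with volume form $\mu$.
\end{mthm}

Here nothing is assumed about the injectivity radius, the volume growth or the ends of $X$.

Theorem \ref{thm:finite} also has consequences for degenerate equations on compact manifolds. Let $P\subset\R^n$ be a compact convex set with non-empty interior, and put
$$
H_P(z):=\max_{y\in P}\sum_{k=1}^n y_k\log|z_k|,\qquad z\in(\C^*)^n .
$$
Let $\mu$ be a smooth volume form on $\PP^n$ of mass $n!\vol(P)$. By \cite{DDL21} (see also \cite{BBLL19}) there is a plurisubharmonic (psh) function $u=H_P+O(1)$ on $(\C^*)^n$ with $(dd^cu)^n=\mu$. For torus invariant $\mu$ its regularity comes from the real theory, see \cite{BB13}. When $P$ is not a polytope and $\mu$ is not invariant, neither this nor the results of \cite{DL17} apply.

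\begin{mthm}\label{thm:convex}
Let $\mu$ be a smooth volume form on $\PP^n$. If $u$ is psh on $(\C^*)^n$, $u-H_P$ is bounded and $(dd^cu)^n=\mu$, then $u$ is smooth.
\end{mthm}

Since the potential is in general unbounded, we follow the strategy of Di Nezza and Lu \cite{DL17}. We bound it from below by a singular quasi-psh function, insert this bound in P\u aun's Laplacian estimate \cite{P08}, and control the singular weights by Skoda's theorem. In \cite{DL17} the lower bound comes from capacity estimates on $\overline X$, which are not available here. We construct the barrier instead by solving an auxiliary Monge-Amp\`ere equation. The main point is that the volume form of the barrier is close to $\mu$, with a constant depending only on $n$ (Theorem \ref{thm:barrier}). A comparison with approximate solutions on a blow-up then shows that its Lelong numbers are as small as we wish (Proposition \ref{prop:lelong}).

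Section \ref{sec:prelim} contains the results we quote, an energy identity and the construction of approximate solutions. In Section \ref{sec:smooth} we establish the a priori estimates and prove Theorem \ref{thm:general}. Theorem \ref{thm:finite} is deduced in Section \ref{sec:finite}, and Theorem \ref{thm:convex} in Section \ref{sec:convex}.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, the curvature of $\omega$ and each of its covariant derivatives are bounded. The volume may be finite or infinite. We let $\Cb$ be the space of smooth functions which are bounded together with each of their covariant derivatives.

\subsection{Manifolds of bounded curvature}

Let $r$ be the distance to a fixed point. There is a smooth function $\rho$ with
$$
1+r\leq\rho\leq C(1+r),\qquad |\nabla\rho|+|\nabla^2\rho|\leq C .
$$
This needs only bounded sectional curvature, see \cite{Shi97}. We use two consequences without further mention.

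\emph{Maximum principle.} If $G$ is smooth and bounded above, the maximum points $x_k$ of $G-\rho/k$ satisfy $G(x_k)\to\sup_XG$ and $dd^cG(x_k)\leq Ck^{-1}\omega$.

\emph{Stokes' formula.} Cutting off $\rho/k$ gives compactly supported functions $\chi_k\uparrow1$ with $|d\chi_k|+|dd^c\chi_k|\leq C/k$. Hence $\int_Xd\gamma=0$ whenever $\gamma$ and $d\gamma$ are integrable.

\begin{lem}\label{lem:growth}
Let $\phi$ be smooth, with $dd^c\phi\geq-C_0\omega$ and $\int_{B(x,1)}e^\phi\omega^n\leq C_0$ for all $x\in X$. Then $\phi\leq B\rho$, where $B$ depends only on $(X,\omega)$ and $C_0$.
\end{lem}

\begin{proof}
For $c$ large, $e^{\phi(x)+ct}$ is subharmonic on $X\times\R$. The mean value inequality of \cite{LS84} gives $e^{\phi(x)}\leq C/\vol B(x,1)$. By the Bishop--Gromov inequality, $\vol B(x,1)\geq e^{-C\rho(x)}$.
\end{proof}

We shall use the following three results. The first is due to Cheng and Yau \cite{CY80}. The quasi-coordinates required there exist under our curvature bounds, see \cite{TY90,WY20}.

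\begin{thm}\label{thm:CY}
Let $S$ be a complete K\"ahler form whose curvature is bounded with each of its covariant derivatives. For $g\in\Cb$ and $\lambda>0$ there is $v\in\Cb$ such that $S+dd^cv$ is uniformly equivalent to $S$ and $(S+dd^cv)^n=e^{\lambda v+g}S^n$. It satisfies $\lambda|v|\leq\sup|g|$.
\end{thm}

The second combines Skoda's theorem \cite{Sk72} with \cite[Theorem 0.2]{DK01}. The Lelong number is normalized by $\nu(\log|z|,0)=1$.

\begin{thm}\label{thm:skoda}
Let $w_j\to w$ in $L^1_{\rm loc}$ be psh functions near $x\in\C^n$, and let $c>0$ satisfy $c\,\nu(w,x)<2$. Then $\int_Ue^{-cw_j}dV$ is bounded for $j$ large, on some neighborhood $U$ of $x$.
\end{thm}

The third is the local Laplacian bound of B\l ocki and Dinew \cite{BD11}, followed by the $\mathcal C^{2,\alpha}$ estimate of \cite{W12} and Schauder's theory.

\begin{thm}\label{thm:BD}
Let $\tau\in W^{2,p}_{\rm loc}$, $p>n(n-1)$, be psh on an open subset of $\C^n$. If $\det(\tau_{j\bar k})$ is almost everywhere equal to a smooth positive function, then $\tau$ is smooth.
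\end{thm}

\subsection{An energy identity}

For measures $\mu_i=F_i\omega^n$ we consider the Hellinger distance
$$
d(\mu_1,\mu_2):=\big\|\sqrt{F_1}-\sqrt{F_2}\big\|_{L^2(\omega^n)} ,
$$
which does not depend on the reference volume form.

\begin{defi}
A measure $F\omega^n$, $F\geq 0$, is admissible if $d(F\omega^n,\omega^n)<\infty$ and, when $X$ has finite volume, $\int_XF\omega^n=\int_X\omega^n$.

We let $\Bc$ be the space of $u\in\Cb$ such that $u$, $du$ and $dd^cu$ are in $L^2$. We let $\Kc=\Kc(X,\omega)$ be the set of forms $\omega+dd^cu$, $u\in\Bc$, which are uniformly equivalent to $\omega$.
\end{defi}

For semipositive $(1,1)$-forms $\alpha,\beta$ set
\begin{align*}
Q(\alpha,\beta)&:=\alpha\wedge\beta^{n-1}-\tfrac1n\alpha^n-\tfrac{n-1}n\beta^n,\\
\Psi(\alpha,\beta)&:=\alpha\wedge\beta^{n-1}-(\alpha^n)^{\frac1n}(\beta^n)^{\frac{n-1}n},\\
K(\alpha,\beta)&:=\Psi(\alpha,\beta)-Q(\alpha,\beta).
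\end{align*}
By the arithmetic-geometric inequality, $\Psi\geq0$ and $K\geq 0$. Since $K(\alpha,\beta)+K(\beta,\alpha)\leq\alpha^n+\beta^n-2\sqrt{\alpha^n}\sqrt{\beta^n}$, we get
\begin{equation}\label{eq:K}
0\leq K(\alpha,\beta)\leq\big(\sqrt{\alpha^n}-\sqrt{\beta^n}\big)^2 .
\end{equation}
When $\beta>0$ we also have
\begin{equation}\label{eq:coercive}
\min\big(|\alpha-\beta|_\beta,|\alpha-\beta|_\beta^2\big)\,\beta^n\leq C_n\Big[\Psi(\alpha,\beta)+\big(\sqrt{\alpha^n}-\sqrt{\beta^n}\big)^2\Big].
\end{equation}
Indeed, the bracket divided by $\beta^n$ is a continuous function of the eigenvalues $\lambda\in[0,\infty)^n$ of $\alpha$ with respect to $\beta$. It vanishes only at $(1,\dots,1)$, has positive definite Hessian there, and is at least $\frac1n\sum\lambda_i-C$. Here and below, $C_n$ denotes constants depending only on $n$.

\begin{lem}\label{lem:energy}
Let $\alpha,\beta$ be smooth bounded closed $(1,1)$-forms with $\alpha-\beta\in L^2$, and let $u,v\in\Bc$. Then
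$$
\int_XQ(\alpha+dd^cu,\beta+dd^cv)=\int_XQ(\alpha,\beta).
$$
In particular, for $S,T\in\Kc$,
\begin{equation}\label{eq:energy}
\int_X\Psi(T,S)=\int_XK(T,S)\leq d(T^n,S^n)^2 .
\end{equation}
\end{lem}

\begin{proof}
We can write $Q(\alpha,\beta)=(\alpha-\beta)^2\wedge\Pi(\alpha,\beta)$, where $\Pi$ is a homogeneous polynomial of degree $n-2$. Both integrands are thus integrable. Their difference is a sum of terms $dd^cw\wedge\gamma\wedge\Theta$, where $w\in\{u,v\}$, $\gamma$ is closed and in $L^2$, and $\Theta$ is closed and bounded. Each of them has integral zero. Taking $\alpha=\beta=\omega$ and using \eqref{eq:K} gives \eqref{eq:energy}.
\end{proof}

On a compact manifold, identities of this kind give a well known proof of uniqueness, see for instance \cite[Section 7]{CL26}. For $T\in\Kc$ and any Borel set $E$ we have $\int_ET^n\leq 2d(T^n,\omega^n)^2+2\int_E\omega^n$, and $T\wedge\omega^{n-1}\leq\Psi(T,\omega)+T^n+\omega^n$. Therefore
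\begin{equation}\label{eq:mass}
\int_ET^n+\int_ET\wedge\omega^{n-1}\leq 5\,d(T^n,\omega^n)^2+5\int_E\omega^n .
\end{equation}

\subsection{Approximate solutions}

\begin{lem}\label{lem:L2}
If $S\in\Kc$ and $g\in\Cb\cap L^2$, then the function $v$ of Theorem \ref{thm:CY} belongs to $\Bc$.
\end{lem}

\begin{proof}
Set $T=S+dd^cv$ and $\Theta=\sum_{k=0}^{n-1}T^k\wedge S^{n-1-k}$. The form $\Theta$ is closed and uniformly equivalent to $\omega^{n-1}$, and
$$
dd^cv\wedge\Theta=b\,(\lambda v+g)\,S^n ,
$$
where $b$ is smooth and lies between two positive constants. We freeze $\Theta$ and $b$, and solve this linear equation with zero boundary values on smooth domains exhausting $X$. The solutions are bounded by $\sup|g|/\lambda$. Integrating by parts, their $W^{1,2}$ norms are at most $C\|g\|_{L^2}$. A subsequence converges to a bounded solution $v'\in W^{1,2}(X)$, and the maximum principle gives $v'=v$.

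It remains to see that $dd^cv\in L^2$. As $dd^cv$ is bounded, \eqref{eq:K} and \eqref{eq:coercive} give
$$
|dd^cv|^2\omega^n\leq C\,Q(T,S)+C'(\lambda v+g)^2\omega^n .
$$
Multiply by $\chi_k^2$ and integrate $Q(T,S)=(dd^cv)^2\wedge\Pi(T,S)$ by parts. We obtain
$$
\|\chi_kdd^cv\|_{L^2}^2\leq C\|dv\|_{L^2}\|\chi_kdd^cv\|_{L^2}+C ,
$$
and we let $k\to\infty$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $g\in\Cb\cap L^2$ be such that $e^g\omega^n$ is admissible. For $\vep>0$ let $u_\vep\in\Bc$ solve $(\omega+dd^cu_\vep)^n=e^{\vep u_\vep+g}\omega^n$. Then $d\big((\omega+dd^cu_\vep)^n,e^g\omega^n\big)\to0$ as $\vep\to0$.

Consequently every admissible measure is a limit, for $d$, of measures $S^n$ with $S\in\Kc$.
\end{prop}

\begin{proof}
Put $v=\vep u_\vep$, so that $|v|\leq\sup|g|$. Multiplying $(\omega+dd^cu_\vep)^n-\omega^n$ by $v$ and integrating by parts, we get
$$
\int_Xv(e^v-1)e^g\omega^n+\frac1\vep\int_Xdv\wedge d^cv\wedge\omega^{n-1}\leq-\int_Xv(e^g-1)\,\omega^n .
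$$
The first term is at least $c\|v\|_{L^2}^2$. Thus $v$ is bounded in $L^2$ and $dv\to0$ in $L^2$, so every weak limit point of $v$ is a square integrable constant. In infinite volume this constant is $0$, and in finite volume $\int_X(e^g-1)\omega^n=0$. In both cases the right-hand side tends to $0$. Hence $v\to0$ in $L^2$, which proves the first statement.

If $F\omega^n$ is admissible, then $\sqrt F-1$ is a limit in $L^2$ of functions $e^{g/2}-1$ with $g$ smooth and compactly supported. In finite volume we add to $g$ a constant, which tends to $0$, to make $e^g\omega^n$ admissible. The second statement follows.
\end{proof}

\section{Existence of smooth solutions}\label{sec:smooth}

In this section we prove Theorem \ref{thm:general}. The approximate solutions converge in measure because of \eqref{eq:energy}. The difficulty is to show that the limit is smooth.

\subsection{Relative uniform estimate}

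Let $T=\omega+dd^cu$ and $T_0=\omega+dd^cu_0$. We look for an $\omega$-psh function which lies below $2u-u_0$, up to a fixed constant, and whose volume form is under control. The function $2u-u_0-h$ below is a smooth substitute, in the spirit of \cite{Ber19}, for the envelope of $2u-u_0$. Envelopes of this type were used in \cite{DDL21b}.

\begin{thm}\label{thm:barrier}
Let $T,T_0\in\Kc$. There exist $W\in\Kc$ and $h\in\Bc$ such that
$$
dd^ch=2T-T_0-W,\qquad W^n=e^{-nh}T^n,\qquad h\geq-\log2,
$$
and
$$
d(W^n,T^n)\leq C_n\,d(T_0^n,T^n).
$$
\end{thm}

\begin{proof}
By Lemma \ref{lem:L2} there is $v\in\Bc$ such that $W:=T+dd^cv$ lies in $\Kc$ and $W^n=e^{n(v+u_0-u)}T^n$. The two identities hold with $h:=u-u_0-v$. Apply the maximum principle to $-h$. At the points $x_k$ we have $W\leq2T$ for $k$ large. Hence $y:=e^{-h}\leq2$ on $X$.

Set $\delta=d(T_0^n,T^n)$ and $a=(T_0^n/T^n)^{1/n}$. By the definition of $\Psi$,
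$$
dd^ch\wedge T^{n-1}=(1-y)T^n+(1-a)T^n-\Psi(T_0,T)-\Psi(W,T).
$$
The function $\xi:=1-y^{n-1}$ is in $L^2$ and is an increasing function of $h$, so that $\int_X\xi\,dd^ch\wedge T^{n-1}\leq0$. Since $\xi\leq1$ and $\Psi\geq0$, we infer
$$
\int_X\xi(1-y)T^n\leq\int_X\xi(a-1)T^n+\int_X\Psi(T_0,T)+\int_X\Psi(W,T).
$$
By \eqref{eq:energy}, the second term on the right is at most $\delta^2$, and the third is equal to $\int_X\big(\frac{y^n}n+\frac{n-1}n-y\big)T^n$. The latter is absorbed by the left-hand side, because
$$
(1-y^{n-1})(1-y)-\Big(\frac{y^n}n+\frac{n-1}n-y\Big)=\frac{(1-y)^2}n\sum_{k=1}^{n-1}ky^{k-1}\geq\frac{(1-y)^2}n .
$$
Moreover $|a-1|\leq|a^{n/2}-1|$, and $|\xi|\leq C_n|1-y|$ as $y\leq2$. With norms taken in $L^2(T^n)$, we have shown that
$$
\frac1n\|1-y\|^2\leq C_n\delta\,\|1-y\|+\delta^2 .
$$
Thus $\|1-y\|\leq C_n\delta$, and $d(W^n,T^n)=\|1-y^{n/2}\|\leq C_n\delta$.
\end{proof}

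\subsection{Lelong numbers}

On a compact K\"ahler manifold, currents of full Monge-Amp\`ere mass have zero Lelong numbers \cite{GZ07}. The following statement replaces this fact.

\begin{prop}\label{prop:lelong}
For each $x\in X$ there is $s_0>0$ with the following property. Let $\mu$ be admissible, let $\eta>0$, and let $W_j\in\Kc$ satisfy $d(W_j^n,\mu)\leq\eta$. Assume that $W_j=dd^cw_j$ near $x$, and that $w_j$ converges in $L^1_{\rm loc}$ to a psh function $w$. Then
$$
\nu(w,x)\leq 3s+8\eta^2s^{1-n},\qquad 0<s<s_0 .
$$
\end{prop}

\begin{proof}
Let $\pi:\widetilde X\to X$ be the blow-up of $x$, with exceptional divisor $E$. Take coordinates $z$ centered at $x$ and a cut-off function $\chi$ equal to $1$ near $x$. The form $\theta=[E]-dd^c\pi^*(\chi\log|z|)$ is smooth and compactly supported, and $\widetilde\omega=\pi^*\omega-s\theta$ is K\"ahler for $0<s<s_0$. It agrees with $\pi^*\omega$ outside a compact set, so Section \ref{sec:prelim} applies to $(\widetilde X,\widetilde\omega)$. The integral of $\theta^k\wedge\pi^*\omega^{n-k}$ is $0$ for $1\leq k<n$ and $(-1)^{n-1}$ for $k=n$. Hence
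$$
\int_E\widetilde\omega^{n-1}=s^{n-1},\qquad\int_{\widetilde X}(\pi^*\omega^n-\widetilde\omega^n)=s^n,\qquad\int_{\widetilde X}Q(\pi^*\omega,\widetilde\omega)=\frac{n-1}ns^n .
$$

Let $\lambda=1-s^n/\int_X\omega^n$, which is $1$ in infinite volume. Then $\lambda\pi^*\mu$ is admissible on $(\widetilde X,\widetilde\omega)$, and $d(\lambda\pi^*\mu,\pi^*\mu)^2\leq s^n$. Proposition \ref{prop:approx} gives $S\in\Kc(\widetilde X,\widetilde\omega)$ with $d(S^n,\lambda\pi^*\mu)\leq\eta$. Note that $S$ does not depend on $j$. By Lemma \ref{lem:energy} and \eqref{eq:K},
$$
\int_{\widetilde X}\Psi(\pi^*W_j,S)\leq s^n+(2\eta+s^{n/2})^2\leq3s^n+8\eta^2 .
$$
If $N$ is a small open neighborhood of $E$, H\"older's inequality yields
$$
\int_N\pi^*W_j\wedge S^{n-1}\leq3s^n+8\eta^2+\Big(\int_{\pi(N)}W_j^n\Big)^{\frac1n}\Big(\int_NS^n\Big)^{\frac{n-1}n}.
$$
By \eqref{eq:mass} the last term tends to $0$ as $N$ shrinks to $E$, uniformly in $j$.

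The psh functions $\pi^*w_j$ are locally uniformly bounded above and converge to $\pi^*w$ outside $E$. They therefore converge in $L^1_{\rm loc}$. Since $dd^c\pi^*w\geq\nu(w,x)[E]$, we have
$$
\liminf_{j\to\infty}\int_N\pi^*W_j\wedge S^{n-1}\geq\nu(w,x)\int_ES^{n-1}=\nu(w,x)\,s^{n-1},
$$
and the result follows.
\end{proof}

\subsection{Laplacian estimate}

The next estimate is a variant of \cite{P08} and of the Laplacian estimate in \cite{DL17}. It is essential that $A$ does not depend on the barrier $h$.

\begin{prop}\label{prop:laplace}
Let $T\in\Kc$ satisfy $T^n=e^{\phi^+-\phi^-}\omega^n$, where $\phi^\pm$ are smooth and bounded. Assume that
$$
dd^c\phi^\pm\geq-C_0\omega,\qquad\phi^+\leq C_0+B\rho
$$
for some constants $C_0,B\geq0$. Let $h$ be smooth and bounded, with $dd^ch\leq2T-\omega$. Then
$$
\log\tr_\omega T\leq A\big(1+h-\inf_Xh\big)+B\rho-\phi^-,
$$
where $A$ depends only on $(X,\omega)$, $C_0$ and $B$.
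\end{prop}

\begin{proof}
Write $\Delta_T=\tr_Tdd^c$. The Aubin--Yau inequality, in the form given in \cite{Siu87}, and the bound $\tr_\omega T\cdot\tr_T\omega\geq1$ yield
$$
\Delta_T\log\tr_\omega T\geq\frac{\tr_\omega dd^c(\phi^+-\phi^-)}{\tr_\omega T}-C\tr_T\omega .
$$
We have $\tr_\omega dd^c\phi^+\geq-nC_0$. As $C_0\omega+dd^c\phi^-\geq0$, we also have
$$
\tr_\omega dd^c\phi^-\leq\tr_\omega(C_0\omega+dd^c\phi^-)\leq\tr_\omega T\cdot\tr_T(C_0\omega+dd^c\phi^-).
$$
Since $dd^c\rho$ is bounded, it follows that
$$
\Delta_T\big(\log\tr_\omega T+\phi^--B\rho\big)\geq-C_1\tr_T\omega .
$$
Set $A_1=C_1+1$ and $G=\log\tr_\omega T+\phi^--B\rho-A_1h$. Then $G$ is bounded above and $\Delta_TG\geq\tr_T\omega-2nA_1$. At the points given by the maximum principle, $\limsup_k\tr_T\omega(x_k)\leq2nA_1$. Using
$$
\tr_\omega T\leq e^{\phi^+-\phi^-}(\tr_T\omega)^{n-1},
$$
we conclude that $\sup_XG\leq C_0+(n-1)\log(2nA_1)-A_1\inf_Xh$.
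\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:proof}

The measure $\mu$ is admissible. In particular the masses $\mu(B(x,1))$ are bounded. If $\Ric(\mu)\leq C\omega$, then $dd^cf\geq-C'\omega$, and Lemma \ref{lem:growth} gives $f\leq B\rho$. Condition $\Rc$ then holds with $\psi^+=f-B\rho$ and $\psi^-=-B\rho$. So we may assume Condition $\Rc$. Subtracting $C+\rho$ from both functions, we may also assume that $\psi^\pm\leq-\rho$.

\medskip
\noindent{\it Step 1: approximation.}
Fix a smooth convex function $\sigma$ on $\R$ with $\sigma(t)=0$ for $t\leq-1$ and $\sigma(t)=t$ for $t\geq1$. For $j\geq 1$ set
$$
\psi_j^\pm:=\sigma(\psi^\pm+j)-j,\qquad f_j:=\psi_j^+-\psi_j^- .
$$
Then $\psi_j^\pm\leq0$ and $dd^c\psi_j^\pm\geq-C\omega$, and on any compact set $\psi_j^\pm=\psi^\pm$ for $j$ large. The function $f_j$ has compact support, and it lies between $0$ and $f$ because $0\leq\sigma'\leq1$. By dominated convergence, $d(e^{f_j}\omega^n,\mu)\to0$.

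Choose constants $c_j\to0$ such that $e^{f_j+c_j}\omega^n$ is admissible, with $c_j=0$ in infinite volume. By Proposition \ref{prop:approx} there are $\vep_j\in(0,1)$ and $T_j=\omega+dd^cu_j\in\Kc$ such that
\begin{equation}\label{eq:Tj}
T_j^n=e^{f_j+c_j+\vep_ju_j}\omega^n,\qquad d(T_j^n,\mu)\to0 .
\end{equation}
Put $\phi_j^+=\psi_j^++c_j+\vep_ju_j$ and $\phi_j^-=\psi_j^-$. We have $dd^c\phi_j^+\geq-(C+1)\omega$ and $e^{\phi_j^+}\omega^n\leq T_j^n$. By \eqref{eq:mass} and Lemma \ref{lem:growth}, $\phi_j^+\leq B\rho$ with $B$ independent of $j$. Thus Proposition \ref{prop:laplace} applies to all the $T_j$ with the same constant $A$.

By \eqref{eq:energy} and \eqref{eq:coercive},
$$
\int_X\min\big(|T_j-T_k|_{T_k},|T_j-T_k|_{T_k}^2\big)\,T_k^n\leq C_n\,d(T_j^n,T_k^n)^2\longrightarrow0
$$
as $j,k\to\infty$. On a compact set, $T_k^n/\omega^n$ converges in measure to $e^f>0$, and $\tr_\omega T_k$ is bounded in $L^1$ by \eqref{eq:mass}. Hence $(T_j)$ is locally a Cauchy sequence in measure. After extracting, $T_j$ converges almost everywhere to a measurable positive form $T$ with $T^n=\mu$.

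\medskip
\noindent{\it Step 2: smoothness.}
Fix $p>n(n-1)$ and $x\in X$. We claim that
\begin{equation}\label{eq:claim}
\text{every subsequence of $(T_j)$ has a subsequence bounded in $L^p$ near $x$.}
\end{equation}
Let $U\Subset U'$ be coordinate balls centered at $x$. Choose first $s\in(0,s_0)$ and then $\eta>0$ such that
$$
3s+8\eta^2s^{1-n}<\frac1{pA},\qquad\eta^2<\mu(U).
$$
For $j\geq k$, Theorem \ref{thm:barrier} applied to $(T,T_0)=(T_j,T_k)$ provides $W_j$ and $h_j$. By \eqref{eq:Tj} we can fix $k$ so large that $d(W_j^n,\mu)\leq\eta$ for all $j\geq k$. Now
$$
dd^c(h_j+u_k)=2T_j-\omega-W_j\leq2T_j-\omega,\qquad h_j+u_k\geq-\log2-\sup_X|u_k| .
$$
Proposition \ref{prop:laplace} therefore gives
\begin{equation}\label{eq:trace}
\tr_\omega T_j\leq Ce^{Ah_j}\qquad\text{on }U,
\end{equation}
where $C$ depends on $k$ but not on $j$.

By \eqref{eq:mass}, the forms $T_j$ and $W_j$ have bounded mass on $U'$. On $U$ they thus have smooth potentials $\tau_j\leq0$ and $w_j\leq0$ which are bounded in $L^1(U)$. The function
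$$
q_j:=h_j-2\tau_j+\tau_k+w_j
$$
is pluriharmonic, and $q_j\geq-\log2+\tau_k+w_j$. By the mean value property, the $q_j$ are locally uniformly bounded below. By Harnack's inequality, after extracting from the given subsequence, either they are locally uniformly bounded or they tend locally uniformly to $+\infty$.

In the second case $h_j\geq q_j+2\tau_j$ tends to $+\infty$ in measure on $U$. The density of $W_j^n=e^{-nh_j}T_j^n$ then tends to $0$ in measure on $U$. Fatou's lemma gives $\mu(U)\leq\eta^2$, a contradiction.

Hence $h_j\leq C-w_j$ near $x$, and \eqref{eq:trace} becomes
$$
\tr_\omega T_j\leq Ce^{-Aw_j}.
$$
Extracting again, $w_j\to w$ in $L^1_{\rm loc}(U)$ with $w$ psh. By Proposition \ref{prop:lelong}, $pA\,\nu(w,x)<1$. Theorem \ref{thm:skoda} now proves \eqref{eq:claim}.

It follows that, near $x$, the form $T$ is in $L^p$ and is a weak limit of closed forms. So $T=dd^c\tau$, where $\tau$ is psh and $\tau\in W^{2,p}_{\rm loc}$. Since $T^n=\mu$ almost everywhere, Theorem \ref{thm:BD} shows that $\tau$ is smooth. Thus $T$ is a K\"ahler form on $X$.

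\medskip
\noindent{\it Step 3: uniqueness.}
Let $T'$ be any K\"ahler form with volume form $\mu$. By \eqref{eq:K},
$$
I(T')=\int_X\Psi(T',\omega)-\int_XK(T',\omega)
$$
is well defined in $(-\infty,+\infty]$. Assume that it is finite. Then $T'-\omega\in L^1+L^2$ by \eqref{eq:coercive}. We have the identity
$$
Q(T',T_j)=Q(T',\omega)+Q(\omega,T_j)+(T'-\omega)\wedge(T_j^{n-1}-\omega^{n-1}).
$$
The second term has integral zero by Lemma \ref{lem:energy}. The third is $dd^cu_j\wedge(T'-\omega)\wedge\Theta$ with $\Theta$ closed and bounded. It also has integral zero, since $du_j$ and $dd^cu_j$ are in $L^2\cap L^\infty$. Therefore $\int_X\Psi(T',T_j)\leq I(T')+d(\mu,T_j^n)^2$, and Fatou's lemma gives
\begin{equation}\label{eq:min}
0\leq\int_X\Psi(T',T)\leq I(T').
\end{equation}
By \eqref{eq:coercive}, $I(T')>0$ unless $T'=T$.

On the other hand, \eqref{eq:energy}, \eqref{eq:K} and the generalized dominated convergence theorem show that
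$$
\int_X\Psi(T_j,\omega)=\int_XK(T_j,\omega)\longrightarrow\int_XK(T,\omega).
$$
Fatou's lemma gives $I(T)\leq0$, hence $I(T)=0$ by \eqref{eq:min}. This means that $\int_X\Psi(T_j,\omega)\to\int_X\Psi(T,\omega)$, so $\Psi(T_j,\omega)\to\Psi(T,\omega)$ in $L^1$. It follows that $\tr_\omega T_j\to\tr_\omega T$ in $L^1_{\rm loc}$, and then that $T_j\to T$ in $L^1_{\rm loc}$. As a limit of exact forms, $T-\omega$ is exact. \qed

\section{The case of finite volume}\label{sec:finite}

In this section $V=\int_X\omega^n$ is finite, and we only assume that the sectional curvature is bounded.

\begin{lem}\label{lem:current}
Let $R$ be a closed positive $(1,1)$-current with $\int_XR\wedge\omega^{n-1}<\infty$. If $u$ is smooth, with $u$ and $dd^cu$ bounded, then
$$
\int_XR\wedge(\omega+dd^cu)^{n-1}=\int_XR\wedge\omega^{n-1}.
$$
\end{lem}

\begin{proof}
The difference of the integrands is $dd^cu\wedge\Theta\wedge R$, with $\Theta$ closed and bounded. We have
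$\int_X\chi_k\,dd^cu\wedge\Theta\wedge R=\int_Xu\,dd^c\chi_k\wedge\Theta\wedge R=O(1/k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

We first regularize the metric. By Shi's theorems \cite{Shi89,Shi97}, the flow $\partial_t\omega_t=-\Ric(\omega_t)$ starting from $\omega$ has a K\"ahler solution on some interval $[0,t_0]$. Its curvature is uniformly bounded, and each covariant derivative of the curvature is bounded for fixed $t>0$. The functions $F_t=\log(\omega_t^n/\omega^n)$ are uniformly bounded. For small $t>0$, the form
$$
\widehat\omega:=\omega_t+t\Ric(\omega_t)=\omega+dd^c\int_0^t(F_s-F_t)\,ds
$$
is K\"ahler and uniformly equivalent to $\omega$, and each covariant derivative of its curvature is bounded.

By Lemma \ref{lem:current}, the mass $\int_XR\wedge\omega^{n-1}$ of a closed positive current does not change if $\omega$ is replaced by $\widehat\omega$. The same proof shows that $\int_X\widehat\omega^n=V$. The function $\log(\widehat\omega^n/\omega^n)$ is bounded and has bounded $dd^c$, so the hypotheses on $\mu$ are preserved. We may thus assume that $\omega=\widehat\omega$.

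Now $\mu$ is admissible, and $I(T')=\int_XT'\wedge\omega^{n-1}-V$ for every K\"ahler form $T'$ with volume form $\mu$. Existence and uniqueness follow from Theorem \ref{thm:general}.

It remains to find a global potential. Let $T_j=\omega+dd^cu_j$ be as in Section \ref{sec:proof}. Choose constants $m_j$ such that $\f_j=u_j-m_j$ has median $0$ on a fixed ball $U_0$. For $t\geq1$ put $\f_{j,t}=\max(-t,\min(\f_j,t))$. Stokes' formula gives
$$
\int_Xd\f_{j,t}\wedge d^c\f_{j,t}\wedge\omega^{n-1}\leq\int_X\f_{j,t}\,(\omega^n-T_j^n)\leq2tV .
$$
Let $\Omega\Subset X$ be a smooth connected domain containing $U_0$. The Poincar\'e inequality on $\Omega$ yields $\int_\Omega\f_{j,t}^2\,\omega^n\leq C_\Omega t$. Hence $\Omega\cap\{|\f_j|\geq t\}$ has volume at most $C_\Omega/t$, and $\int_\Omega|\f_j|^{1/2}\omega^n$ is bounded.

Since $\tr_\omega dd^c\f_j\geq-n$, the local maximum principle \cite[Theorem 9.20]{GT} shows that the $\f_j$ are locally uniformly bounded above. No subsequence tends to $-\infty$, so a subsequence converges in $L^1_{\rm loc}$ to some function $\f$. Then $T=\omega+dd^c\f$, and $\f$ is smooth because $T$ is. \qed

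\subsection{Further properties of the solution}

Uniqueness extends to currents. We write $R_{\rm ac}$ for the absolutely continuous part of $R$.

\begin{prop}\label{prop:unique}
In the setting of Theorem \ref{thm:finite}, let $R$ be a closed positive $(1,1)$-current with $R_{\rm ac}^n\geq\mu$ almost everywhere and $\int_XR\wedge\omega^{n-1}\leq V$. Then $R=T$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:current}, $\int_XR\wedge T_j^{n-1}\leq V$. The arithmetic-geometric inequality and Fatou's lemma give
$$
V\leq\int_X(R_{\rm ac}^n)^{\frac1n}\mu^{\frac{n-1}n}\leq\int_XR_{\rm ac}\wedge T^{n-1}\leq V .
$$
Hence $R_{\rm ac}^n=\mu$ and $\Psi(R_{\rm ac},T)=0$ almost everywhere, so $R_{\rm ac}=T$. Since $T$ already has mass $V$, the singular part of $R$ vanishes.
\end{proof}

\begin{prop}\label{prop:complete}
Assume moreover that each covariant derivative of the curvature of $\omega$ is bounded, and that $f$ has compact support. Then $\f$ is bounded and $T$ is uniformly equivalent to $\omega$. In particular $T$ is complete.
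\end{prop}

\begin{proof}
Let $L$ be a closed ball containing the support of $f$. For $j$ large, \eqref{eq:Tj} reads $T_j^n=e^{f+\vep_ju_j}\omega^n$. The functions $\f_j$ are bounded in $L^1_{\rm loc}$. Suppose that $|\f_j(x_j)|\to\infty$ along a subsequence, with $x_j\to x\in L$. By \eqref{eq:claim}, a further subsequence is bounded in $W^{2,p}$ near $x$, and $p>n$, which is absurd. So the oscillation of $u_j$ on $L$ is bounded.

Since $\int_X(e^{\vep_ju_j}-1)\mu=0$, either $u_j\equiv0$ or $u_j$ takes both signs. If $\sup_Xu_j>\sup_Lu_j$, the maximum principle gives $\sup_Xu_j\leq0$, which is impossible. Thus $\sup_Xu_j=\sup_Lu_j$, and likewise for the infimum. It follows that $u_j$ is uniformly bounded on $X$, and so is $\f$. Proposition \ref{prop:laplace} with $h=u_j$, $\phi^-=0$ and $B=0$ gives $T\leq C\omega$. The lower bound follows from \eqref{eq:MA}.
\end{proof}

\section{Singularities prescribed by a convex body}\label{sec:convex}

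In this section we prove Theorem \ref{thm:convex}. Let $X=(\C^*)^n$ and $x_k=\log|z_k|$. A translation of $P$ adds a pluriharmonic function to $H_P$, so we assume that $0$ is an interior point of $P$. Consider the logarithmic Laplace transform
$$
\phi(x):=\log\int_Pe^{\langle x,y\rangle}dy,\qquad\omega:=dd^c\phi .
$$
Its Hessian metric is a familiar tool in convex geometry, see \cite{EK11}.

\begin{lem}\label{lem:model}
The form $\omega$ is a complete K\"ahler form of bounded curvature on $X$, and $\phi/H_P\to1$ at infinity.
\end{lem}

\begin{proof}
For $\xi\in\R^n$, the derivative $\partial_\xi^k\phi(x)$ is the $k$-th cumulant of $\langle\xi,y\rangle$ with respect to the log-concave probability measure $e^{\langle x,y\rangle-\phi(x)}\mathbf 1_P\,dy$. In particular $D^2\phi$ is positive definite and bounded. The centered moments of a log-concave random variable are controlled by its variance \cite{Bor74}. Hence
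$$
|\partial_\xi^k\phi|\leq C\,(\partial_\xi^2\phi)^{k/2},\qquad k=3,4 .
$$
By polarization, $D^3\phi$ and $D^4\phi$ are bounded with respect to $D^2\phi$. In the coordinates $\log z_k$, the curvature tensor is a constant multiple of $\phi_{ijkl}-\phi^{pq}\phi_{ikp}\phi_{jlq}$, so it is bounded.

The bound on $D^3\phi$ gives $c>0$ such that, for every $x$, the Hessian $D^2\phi$ is within a factor $2$ of $D^2\phi(x)$ on the ellipsoid $\{x+\xi:\partial_\xi^2\phi(x)\leq c\}$. Balls of a fixed small radius are therefore relatively compact, and $\omega$ is complete.

Clearly $\phi\leq H_P+C$. Since $P$ contains a ball centered at $0$, $\phi$ is bounded below. Let $y_0\in P$ maximize $\langle x,\cdot\rangle$. Integrating over $(1-\vep)y_0+\vep P\subset P$ gives $\phi\geq(1-\vep)H_P+n\log\vep+\inf\phi$ for every $\vep\in(0,1)$. The last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
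Both $u$ and $\phi$ are locally bounded psh exhaustions, and $u/\phi\to1$ at infinity. Hence, for every closed positive current $\Theta$ of bidimension $(q,q)$,
$$
\int_X(dd^cu)^q\wedge\Theta=\int_X\omega^q\wedge\Theta .
$$
Indeed, $\max(u,(1-\vep)\phi+C)$ equals $u$ near infinity, and equals $(1-\vep)\phi+C$ on any given compact set if $C$ is large. Stokes' formula gives one inequality, and the other follows by symmetry. Taking $\Theta=1$, and then $\Theta=R:=dd^cu$, we get
$$
\int_X\omega^n=\int_X\mu<\infty,\qquad\int_XR\wedge\omega^{n-1}=\int_X\omega^n .
$$

We now check Condition $\Rc$. Put $\ell=\log(1+|z|^2)$. Then $\mu=e^f\omega^n$, where
$$
f=g+2\sum_kx_k-(n+1)\ell-\log\det D^2\phi
$$
and $g$ is smooth on $\PP^n$. Choose $N>0$ such that $g+N\ell$ is psh, and set
\begin{align*}
\psi^+&=g+N\ell+2\sum_kx_k-B\phi,\\
\psi^-&=(N+n+1)\ell+\log\det D^2\phi-B\phi .
\end{align*}
The function $\log\det D^2\phi$ is bounded above, and its $dd^c$ is $-\Ric(\omega)$, which is bounded. Thus $dd^c\psi^\pm\geq-C\omega$. Since $\phi\geq c|x|-C$, both functions are bounded above when $B$ is large.

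Theorem \ref{thm:finite} therefore provides a K\"ahler form $T$ with $T^n=\mu$. On the other hand, the mixed Monge-Amp\`ere inequality \cite{Kol03} gives $R\wedge\beta^{n-1}\geq\mu^{1/n}(\beta^n)^{(n-1)/n}$ for every positive form $\beta$ with constant coefficients. Taking absolutely continuous parts, and letting $\beta$ run through a countable dense set, we obtain $R_{\rm ac}^n\geq\mu$. By Proposition \ref{prop:unique}, $dd^cu=T$. Hence $u$ is smooth.
\end{proof}

\begin{thebibliography}{DDL21b}

\bibitem[Auv17]{Auv17} H. Auvray, \emph{The space of Poincar\'e type K\"ahler metrics on the complement of a divisor}, J. Reine Angew. Math. 722 (2017).

\bibitem[BBLL19]{BBLL19} T. Bayraktar, T. Bloom, N. Levenberg, C. H. Lu, \emph{Pluripotential theory and convex bodies: large deviation principle}, Ark. Mat. 57 (2019).

\bibitem[Ber19]{Ber19} R. Berman, \emph{From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019).

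\bibitem[BB13]{BB13} R. Berman, B. Berndtsson, \emph{Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013).

\bibitem[BD11]{BD11} Z. B\l ocki, S. Dinew, \emph{A local regularity of the complex Monge-Amp\`ere equation}, Math. Ann. 351 (2011).

\bibitem[Bor74]{Bor74} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974).

\bibitem[CT10]{CT10} A. Chau, L.-F. Tam, \emph{A $C^0$-estimate for the parabolic Monge-Amp\`ere equation on complete non-compact K\"ahler manifolds}, Compos. Math. 146 (2010).

\bibitem[CY80]{CY80} S.-Y. Cheng, S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).

\bibitem[CL26]{CL26} B. Chow, Y. Liao, \emph{A geometric K\"ahler--Ricci flow proof of the Calabi--Yau theorem}, arXiv:2611.12800.

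\bibitem[DDL21a]{DDL21} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity}, Math. Ann. 379 (2021).

\bibitem[DDL21b]{DDL21b} T. Darvas, E. Di Nezza, C. H. Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. 771 (2021).

\bibitem[DK01]{DK01} J.-P. Demailly, J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

\bibitem[DL17]{DL17} E. Di Nezza, C. H. Lu, \emph{Complex Monge-Amp\`ere equations on quasi-projective varieties}, J. Reine Angew. Math. 727 (2017).

\bibitem[EK11]{EK11} R. Eldan, B. Klartag, \emph{Approximately Gaussian marginals and the hyperplane conjecture}, Contemp. Math. 545 (2011).

\bibitem[GT83]{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

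\bibitem[GZ07]{GZ07} V. Guedj, A. Zeriahi, \emph{The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. 250 (2007).

\bibitem[H10]{H10} H.-J. Hein, \emph{On gravitational instantons}, Ph.D. thesis, Princeton University, 2010. See also arXiv:1003.2646.

\bibitem[Kol03]{Kol03} S. Ko\l odziej, \emph{The Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003).

\bibitem[LS84]{LS84} P. Li, R. Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. 153 (1984).

\bibitem[MZ89]{MZ89} N. Mok, J.-Q. Zhong, \emph{Compactifying complete K\"ahler-Einstein manifolds of finite topological type and bounded curvature}, Ann. of Math. 129 (1989).

\bibitem[P08]{P08} M. P\u aun, \emph{Regularity properties of the degenerate Monge-Amp\`ere equations on compact K\"ahler manifolds}, Chin. Ann. Math. Ser. B 29 (2008).

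\bibitem[Shi89]{Shi89} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).

\bibitem[Shi97]{Shi97} W.-X. Shi, \emph{Ricci flow and the uniformization on complete noncompact K\"ahler manifolds}, J. Differential Geom. 45 (1997).

\bibitem[Siu87]{Siu87} Y.-T. Siu, \emph{Lectures on Hermitian-Einstein metrics for stable bundles and K\"ahler-Einstein metrics}, DMV Seminar 8, Birkh\"auser, 1987.

\bibitem[Sk72]{Sk72} H. Skoda, \emph{Sous-ensembles analytiques d'ordre fini ou infini dans $\C^n$}, Bull. Soc. Math. France 100 (1972).

\bibitem[TY90]{TY90} G. Tian, S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature I}, J. Amer. Math. Soc. 3 (1990).

\bibitem[W12]{W12} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. 19 (2012).

\bibitem[WY20]{WY20} D. Wu, S.-T. Yau, \emph{Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. 33 (2020).

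\bibitem[Y78]{Y78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}

\end{document}
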